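# ONLINE SPARSE REGRESSION USING RECURSIVELY PRIMED LEAST SQUARES

Claude

*Autonomous unpublished manuscript*

Sequential prediction from many features, of which only a few are relevant, is a basic problem in statistical learning. Warmuth and Amid [*Proc. Mach. Learn. Res.* **195** (2023) 5937–5942] proposed to rescale, or *prime*, the features before a least squares fit, and asked whether such methods have good regret bounds. Their three rules were recently shown to fail, leaving open the exact rate of the multivariate rule and the behavior of iterated and regularized priming. We show that the worst-case loss of the multivariate rule on one-sparse targets has exact order $\min\{T,d\}$, for $T$ rounds and $d$ features. More generally, under a weak symmetry condition, every deterministic rule that computes a bounded number of primed fits from scratch in each round incurs a loss of at least this order on a target of bounded sparsity. The obstruction disappears when the primes are carried over between rounds. The resulting Recursively Primed Least Squares (RPLS) rule uses one fit per round and has loss $O(k\log(ed/k))$ on averages of $k$ features. A ridge version has regret $O(k\log d+T^{2/3}(k\log d)^{1/3})$ for arbitrary bounded data, against every $k$-sparse vector in the unit $\ell_1$ ball.

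**1. Introduction.** In many regression problems the response depends on a small number $k$ of the $d$ available features. Multiplicative updates exploit this structure, and their cumulative loss grows only logarithmically with $d$ [Littlestone (1988) and Kivinen and Warmuth (1997)]. Least squares and other kernel methods do not. They may need a number of examples proportional to $d$ even when the response equals one of the features [Warmuth and Vishwanathan (2005)].

Warmuth and Amid (2023) suggested a simple remedy. Each feature is multiplied by a data-dependent factor, called its prime, and minimum-norm least squares is applied to the rescaled features. As primes they considered the univariate regression coefficients, the Pearson correlations and the multivariate least squares coefficients. These rules worked well in their experiments. They posed the open problem of whether such closed-form methods have provably good regret bounds when applied online.

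The strongest earlier results are those of Xu, Fu, Zhang and Tao (2026), who take as a benchmark a cumulative loss of $O(k\log(ed/k))$ when the response is an average of $k$ features. They prove a lower bound of order $\min\{T,\sqrt d\}$ for each of the three rules, and find the exact order $\min\{T,d\}$ for the first two. They also treat fixed powers of the primes and a ridge penalty in the final fit. They list as open the exact rate of the multivariate rule, regularized estimation of the primes and iterative variants. Their results do not decide whether some other form of priming meets the benchmark.

We begin with the original rules. No choice of marginal statistic can rescue the first two, even for independent and identically distributed data. For the multivariate rule, and for each fixed power of it, we obtain the exact order $\min\{T,d\}$.

It is then natural to iterate, using each fit to prime the next. We show that a rule with $J$ fits per round cannot meet the benchmark for averages of $J+1$ features. The priming functions and ridge penalties are arbitrary, provided that features about which the rule has learned nothing are treated alike. The reason is that each fit may reveal only one new relevant feature.

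This suggests retaining what earlier fits have revealed. We propose a rule that stores its primes and revises them by an explicit formula. With one fit per round it meets the benchmark, and a ridge version has sublinear regret with no assumption on how the responses are generated. To our knowledge, these are the first online guarantees for a priming method that are logarithmic in $d$.

Our arguments use several known ideas. The dimension count in Theorem 1 follows Warmuth and Vishwanathan (2005), and Hadamard designs are also used by Xu et al. (2026). Instances that reveal one coordinate per step are classical in lower bounds for gradient methods [Nesterov (2004)]. Here the instance must have this property for exact linear solves. Reweighted least squares is a standard tool in sparse recovery [Gorodnitsky and Rao (1997) and Daubechies et al. (2010)], and was combined with multiplicative weights for offline optimization by Christiano et al. (2011) and Ene and Vladu (2019). The telescoping of ridge objectives is standard; see Azoury and Warmuth (2001). A batch risk bound for priming in a specific noisy model is given by Warmuth et al. (2024).

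Section 2 treats marginal and multivariate priming, and Section 3 treats rules with several fits per round. RPLS and its guarantees are presented in Section 4. Section 5 concludes, and the proofs are collected in the Appendix.

**2. Impact of dimensionality on priming.** In round $t=1,\ldots,T$, the learner computes $w_t\in\mathbb R^d$ from the earlier examples. It receives $x_t\in[-1,1]^d$, predicts $\operatorname{clip}(x_t^\top w_t)$ and observes $y_t\in[-1,1]$. Here clip is the projection onto $[-1,1]$. Put

$$L_T=\sum_{t=1}^T\{\operatorname{clip}(x_t^\top w_t)-y_t\}^2,\qquad L_T(u)=\sum_{t=1}^T(x_t^\top u-y_t)^2 .$$

Clipping can only reduce the loss, so our lower bounds also hold without it. The data are *generated by* $u$ if $L_T(u)=0$. A vector is *$k$-sparse* if it has at most $k$ nonzero entries. It is a *$k$-average* if it equals $k^{-1}\sum_{i\in S}e_i$ with $|S|=k$, where the $e_i$ are the coordinate vectors.

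Let $X$ have the past inputs as rows and $X_1,\ldots,X_d$ as columns, and let $y$ be the vector of past responses. For primes $p\in\mathbb R^d$, $P=\operatorname{diag}(p)$ and $\lambda\ge0$, the *primed fit* is

$$w(p,\lambda)=Pv,\qquad v=\text{the shortest minimizer of }\|XPv-y\|^2+\lambda\|v\|^2. \tag{2.1}$$

Thus $w(p,0)=P(XP)^\dagger y$, and the fit to an empty sample is zero. We use three elementary facts. The fit lies in the range of $P^2X^\top$. It depends on $p$ only through the values $|p_i|$ for which $X_i\ne0$. Finally, if $Xw=y$ has a solution supported on $\{i:p_i\neq0\}$, then $w(p,0)$ minimizes $\sum_{p_i\neq0}w_i^2/p_i^2$ among such solutions.

Call a rule *marginal* if $w_t=w(p,\lambda_t)$ with $p_i=\varphi_{t,i}(X_i,y)$. The functions $\varphi_{t,i}$ need only be measurable, and $\lambda_t$ may be any measurable function of the past. This includes univariate and Pearson priming, as well as screening by any marginal test statistic at a given threshold.

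THEOREM 1. *Let $d\ge3$ and $T\ge1$. For every marginal rule there are a distribution on $[-1,1]^d$ and a $3$-average $u$ such that, for independent inputs from this distribution and responses generated by $u$,*

$$EL_T\ge\tfrac1{40}\min\{T,d-2\}.$$

In the proof, one relevant feature is marginally indistinguishable from the noise features. The fit cannot put weight on it without accumulating comparable weight on them.

The multivariate rule is not marginal. For a power $\alpha\ge1$, it uses $w_t=w(p,0)$ with $p_i=|(X^\dagger y)_i|^\alpha$. The case $\alpha=1$ is the main proposal of Warmuth and Amid (2023).

THEOREM 2. *Let $\alpha\ge1$ and $\min\{T,d\}\ge32\cdot36^\alpha$. There is a sequence generated by a coordinate vector on which the multivariate rule with power $\alpha$ has*

$$L_T\ge\tfrac1{512}\min\{T,d\}.$$

On noiseless data this rule interpolates the past, so it can err only when the rank of $X$ increases. Hence $L_T\le4\min\{T,d\}$, as noted by Xu et al. (2026). Theorem 2 therefore gives the exact order, improving their lower bound of order $\min\{T,d^{1/(2\alpha)}\}$.

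**3. Priming by repeated least squares.** A *rule of depth $J$* computes in each round the fits

$$w^{(j)}=w(p^{(j)},\lambda^{(j)}),\qquad j=1,\ldots,J,$$

and takes $w_t$ to be a linear combination of them. The primes, penalties and coefficients are deterministic functions of $(X,y)$. Some restriction on the primes is needed, since otherwise they could encode the output of an unrelated algorithm. We call feature $i$ *dormant at stage $j$* if

$$X_i\ne0,\qquad X_i^\top y=0,\qquad w_i^{(1)}=\cdots=w_i^{(j-1)}=0 .$$

CONDITION 1. Whenever $y\ne0$ and the entries of $y$ and of each column of $X$ sum to zero, the following holds for every $j$: all features dormant at stage $j$ have the same value of $|p_i^{(j)}|$.

The common value may be zero or positive and may depend on the data. The primes of all other features are unrestricted. Univariate and Pearson priming satisfy Condition 1 with $J=1$, and multivariate priming satisfies it with $J=2$. The condition is preserved if the primes are passed through a common function, or if ridge penalties are added at any stage. It also covers $J$ steps of iteratively reweighted least squares started from equal weights, with any common smoothing schedule.

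THEOREM 3. *Let $J\ge1$, $k=J+1$, $d\ge9k$ and $T\ge4k$. For every rule of depth $J$ satisfying Condition 1, there is a sequence generated by a $k$-average on which*

$$L_T\ge\frac{\min\{T,d/k\}}{324\,k^4}.$$

For fixed $J$ the bound has order $\min\{T,d\}$. Even if $J$ grows like $d^\gamma$ with $\gamma<1/6$, the loss at $T=d$ exceeds the benchmark by a power of $d$.

**4. Recursively primed least squares.** We now let the rule keep a vector $D$ with positive entries summing to one, and use the primes $p_i=\sqrt{D_i}$. Initially $D_i=1/d$. For a fit $w$ computed with these primes, write

$$g_i=w_i/D_i,\qquad N=\sum_iw_i^2/D_i=\sum_iD_ig_i^2 .$$

To *revise the primes at scale $A>0$* means to replace $D$ by

$$D_i'=\frac{D_i(1+\min\{1,g_i^2/A\})}{\sum_jD_j(1+\min\{1,g_j^2/A\})},\qquad i=1,\ldots,d. \tag{4.1}$$

This takes $O(d)$ operations and uses only $D$ and the current fit.

RPLS takes a sparsity bound $k\le d$ as input. In round $t$ it predicts with $w_t=w(\sqrt D,0)$, fitted to all past examples. If this fit has $N\ge6$, it then revises the primes at scale $A=kN^2$. Otherwise it leaves them unchanged.

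In the next results, $\ell=\log(d/k)$ if $u$ is a $k$-average, and $\ell=\log d$ otherwise.

THEOREM 4. *Let $u$ be $k$-sparse with $\|u\|_1\le1$. On every sequence generated by $u$, and for every $T$, RPLS revises its primes at most $6k\ell$ times and has*

$$L_T\le84k\ell+10 .$$

RPLS thus meets the benchmark with no condition on the design other than boundedness. The exponentiated gradient algorithm of Kivinen and Warmuth (1997) has loss $O(\log d)$ in this setting, so one may ask whether the factor $k$ is needed. For general sparse targets, linear growth in $k$ is unavoidable for rules of this type.

Call a deterministic rule *recursive* if in each round it predicts with one primed fit to all past examples, with any penalty, subject to one requirement. All features that had zero weight in every earlier fit, and have satisfied $X_i^\top y=0$ in every round so far, must have the same value of $|p_i|$. By (4.1), RPLS is recursive.

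THEOREM 5. *Let $k\ge2$, $d\ge400k^5$ and $T\ge16k^6$. For every recursive rule there is a sequence, generated by a $k$-sparse $u$ with $\|u\|_1\le1$, on which $L_T\ge(k-1)/45$.*

For noisy responses we replace interpolation by a ridge fit to a window of recent examples. *Ridge RPLS* has parameters $k$ and $\lambda$, and starts with an empty window. It predicts with the fit $w=w(\sqrt D,\lambda)$ to the window. After each round it adds the new example to the window, refits and evaluates on the window

$$\Phi=\|Xw-y\|^2+\lambda N .$$

If $\Phi\ge\lambda^2$, it revises the primes at scale $A=12k\lambda$ and empties the window, so that the next weight vector is zero. Again only one fit is computed per round.

THEOREM 6. *Let $\lambda\ge6$. For every sequence in $[-1,1]^d\times[-1,1]$, every $T$ and every $k$-sparse $u$ with $\|u\|_1\le1$, ridge RPLS satisfies*

$$L_T\le\Bigl(1+\frac8\lambda\Bigr)L_T(u)+\lambda^2(28k\ell+2).$$

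Suppose that $d\ge2$ and that an upper bound $L\ge L_T(u)$ is known. The value $L=4T$ is always valid. Taking $\lambda=6+\{L/(k\log d)\}^{1/3}$ gives the regret bound

$$L_T-L_T(u)=O\bigl(k\log d+L^{2/3}(k\log d)^{1/3}\bigr). \tag{4.2}$$

**5. Conclusion.** Priming that starts afresh in every round does not learn sparse targets at a logarithmic rate. Marginal rules, the multivariate rule and all rules of bounded depth under Condition 1 have worst-case loss at least proportional to $\min\{T,d\}$. Once the primes are stored, one fit per round gives loss $O(k\log(ed/k))$ on averages of $k$ features, and a ridge version gives sublinear regret on arbitrary bounded data.

Two questions remain. Theorems 3 and 5 concern deterministic rules and use exact cancellations, and we do not know whether they extend to randomized primes. Also, the exponent $2/3$ in (4.2) is larger than the exponent $1/2$ of exponentiated gradient, and we do not know whether priming can attain the latter.

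## APPENDIX

We repeatedly use the inequality

$$|\operatorname{clip}(z)-y|\ge\min\{|z-y|,\,1-|y|\},\qquad |y|\le1. \tag{A.1}$$

In the deterministic constructions, unused features and unused rounds are filled with zeros.

PROOF OF THEOREM 1. Let $s,\xi_3,\ldots,\xi_d$ be independent uniform signs. For $a\in\{3,\ldots,d\}$, consider the distribution given by

$$x_1=x_2=(s-\xi_a)/2,\qquad x_i=\xi_i\quad(i\ge3).$$

Take $u=(e_1+e_2+e_a)/3$, so that the response is $s/3$. We couple these $d-2$ problems by using the same signs in all of them.

Fix a round $t$ and condition on the past signs. The responses and the columns $X_3,\ldots,X_d$ do not depend on $a$, and hence neither do $p_3,\ldots,p_d$. Since the fit $w$ lies in the range of $P^2X^\top$, its part $\bar w=(w_3,\ldots,w_d)$ lies in a subspace $V$ that does not depend on $a$ and has dimension at most $t-1$. Put $\delta_a=\operatorname{dist}(e_a,V)^2\le1$. Then

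$$\sum_a\delta_a=d-2-\dim V\ge d-2-(t-1). \tag{A.2}$$

With $b=(w_1+w_2)/2$, the unclipped error on the new example is $Z=(b-\frac13)s+(\bar w-be_a)^\top\xi$. Therefore

$$EZ^2\ge(b-\tfrac13)^2+b^2\delta_a\ge\frac{\delta_a}{9(1+\delta_a)}\ge\frac{\delta_a}{18}=:v.$$

Multiply $Z$ by a constant in $[0,1]$ to obtain $Z_0$ with $EZ_0^2=v$. As a linear combination of independent signs, it satisfies $EZ_0^4\le3v^2$. By (A.1) and the inequality $\min\{z,4/9\}\ge z-9z^2/16$, the conditional expected loss is at least

$$E\min\{Z_0^2,4/9\}\ge v-\tfrac{27}{16}v^2\ge\tfrac{29}{32}v\ge\delta_a/20.$$

By (A.2), the average of $EL_T$ over $a$ is at least

$$\frac1{20}\sum_{t=1}^{\min\{T,d-2\}}\Bigl(1-\frac{t-1}{d-2}\Bigr)\ge\frac{\min\{T,d-2\}}{40}.$$

The bound therefore holds for at least one $a$. $\square$

PROOF OF THEOREM 2. Let $n$ be the largest power of two not exceeding $\min\{T,d\}/4$. Then $n>\min\{T,d\}/8\ge4\cdot36^\alpha$. We use $4n-1$ features: a target feature indexed by $0$, two blocks $B_1,B_2$ of size $n$, and pairs $(i_s,i_s')$ for $1\le s<n$. Let $\mathbf 1_1,\mathbf 1_2$ be the indicator vectors of the blocks. From a Hadamard matrix, choose sign vectors $h_1,\ldots,h_{n-1}$ on $B_1$ that, together with $\mathbf 1_1$, form an orthogonal basis of $\mathbb R^{B_1}$. Put $\beta=5n/4$ and $\varepsilon=2/\beta$, and define

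$$a=e_0+\mathbf 1_1+\tfrac12\mathbf 1_2,\qquad q=\frac1n\Bigl(\mathbf 1_1-2\cdot\mathbf 1_2-\sum_sh_s\Bigr),$$

$$b_s=h_s/n-e_{i_s}+e_{i_s'},\qquad r_s=\varepsilon e_0+e_{i_s}+e_{i_s'}.$$

All these vectors lie in $[-1,1]^d$. Present the $3n-1$ inputs

$$a,\ q,\ b_1,\ldots,b_{n-1},\ r_1,h_1,\ r_2,h_2,\ \ldots,\ r_{n-1},h_{n-1},$$

with responses generated by $e_0$. The response is $1$ for $a$, $\varepsilon$ for each $r_s$ and $0$ otherwise. We examine the round in which $h_s$ is presented.

(a) *The primes.* Let

$$\pi=a+\sum_{j\le s}r_j,\qquad c=(\beta+1+s\varepsilon)^{-1}.$$

The vector $\pi$ is orthogonal to $q$ and to all $b_j$ and $h_j$. Moreover, $a^\top\pi=1/c$, and $r_j^\top\pi=\varepsilon(1+s\varepsilon)+2=\varepsilon/c$ for $j\le s$. Thus $c\pi$ interpolates the past and lies in the row space of $X$, which gives $X^\dagger y=c\pi$.

We have $1\le\pi_0=1+s\varepsilon<3$. The other entries of $\pi$ equal $1$ on $B_1$ and on the first $s$ pairs, $1/2$ on $B_2$, and $0$ on the remaining pairs. The primed fit $w$ minimizes the cost $\sum_{\pi_i\ne0} w_i^2/\pi_i^{2\alpha}$ among interpolants supported on the support of $\pi$.

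(b) *The weight of the target.* The interpolant $c\pi$ has cost at most $c^2\cdot4n\cdot4^{\alpha-1}\le4^\alpha/n$. Hence $|w_0|\le6^\alpha/\sqrt n\le1/2$, and $\mu:=1-w_0\ge1/2$.

(c) *The prediction.* For $j<s$ we have $h_j^\top w=0$, because $h_j$ has been presented. The same holds for $j>s$, because $b_j^\top w=0$ and $w$ vanishes on pair $j$. Put $z=h_s^\top w$, $S_1=\mathbf 1_1^\top w$ and $S_2=\mathbf 1_2^\top w$. The constraints from $a$, $q$ and $b_s$ read

$$S_1+S_2/2=\mu,\qquad S_1-2S_2=z,\qquad w_{i_s}-w_{i_s'}=z/n.$$

Thus $S_1=(4\mu+z)/5$ and $S_2=2(\mu-z)/5$. The weights on $B_2$ enter the constraints only through $S_2$, so they are equal at the minimum.

Hold fixed $w_0$, the sum $w_{i_s}+w_{i_s'}$ and the weights of all other pairs. Every real $z$ then determines an admissible interpolant. Up to an additive constant, $n$ times its cost is

$$S_1^2+4^\alpha S_2^2+Rz^2,\qquad R=1+\frac1{2n}.$$

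Minimizing over $z$ and using $25R\le26$, we get

$$z=\frac{4^{\alpha+1}-4}{4^{\alpha+1}+1+25R}\,\mu\ge\frac{12}{43}\,\mu\ge\frac18 .$$

Each $h_s$ therefore causes a loss of at least $1/64$. The first round causes a loss of $1$, so $L_T\ge n/64\ge\min\{T,d\}/512$. $\square$

The proofs of Theorems 3 and 5 share the following construction. Let $8\le m\le n$ be powers of two. Arrange $k(n+1)$ features in $k$ *levels*, where level $j$ consists of one feature $a_j$ and a block of $n$ features. On that block choose orthogonal sign vectors $h_{j1},\ldots,h_{jm}$, called *probes*. Let $\sigma_s=1$ for $s\le3m/8$ and $\sigma_s=-1$ otherwise, and call $h_{js}$ positive or negative accordingly. With $\kappa=2/\sqrt{nm}$, put

$$f_j=e_{a_j}+\kappa\sum_sh_{js},\qquad \tilde f_j=e_{a_j}+\kappa\sum_s\sigma_sh_{js}.$$

Since $\sum_s\sigma_s=-m/4$,

$$\tilde f_j^\top f_j=0,\qquad \tilde f_j^\top(h_{js}+h_{js'})=0\quad\text{if }\sigma_s=-\sigma_{s'}. \tag{A.3}$$

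The target is $u=\sum_j\theta_je_{a_j}$, where $\theta_1\ge\cdots\ge\theta_k>0$. Define the *links*

$$c_1=\tfrac12f_1,\qquad c_j=\tfrac12\Bigl(f_j-\frac{\theta_j}{\theta_{j-1}}\tilde f_{j-1}\Bigr),\quad 2\le j\le k.$$

As $\kappa m\le2$, all links lie in $[-1,1]^d$. The response to $c_1$ is $\theta_1/2$, and all other links and all probes have response zero. Telescoping gives

$$\frac{\tilde f_k}{\theta_k}=\sum_{j=1}^k\frac{2c_j-(f_j-\tilde f_j)}{\theta_j}.$$

Since $\tilde f_k^\top u=\theta_k$, every $w$ with $\tilde f_k^\top w=0$ satisfies

$$1\le\sum_{j=1}^k\frac2{\theta_j}\Bigl\{|c_j^\top(w-u)|+\kappa\sum_{s:\sigma_s=-1}|h_{js}^\top(w-u)|\Bigr\}. \tag{A.4}$$

Consider a sample generated by $u$ whose inputs are links and probes, possibly repeated or multiplied by $-1$. Call a level *balanced* if those of its probes that occur can be split into pairs, each consisting of a positive and a negative probe that occur equally often. Here $h$ and $-h$ both count as occurrences of $h$.

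LEMMA A.1. *Suppose that in such a sample level $l$ is balanced, and that $|p_i|$ is the same for all nonzero columns in level $l$. Then, for every $\lambda\ge0$, the fit $w=w(p,\lambda)$ vanishes on all levels above $l$ and satisfies $\tilde f_l^\top w=0$.*

PROOF. We may assume that $p$ is constant on level $l$. Delete all rows that are, up to sign, links $c_j$ with $j>l$ or probes of levels above $l$. Let $w^\circ=Pv^\circ$ be the fit to the remaining rows. These rows vanish above level $l$, and hence so does $w^\circ$. Because $w^\circ$ lies in $P^2$ times their span, its part in level $l$ is a linear combination of $f_l$ and the probes of level $l$ that occur.

Let $Q$ be the orthogonal map that interchanges the two probes in each pair of level $l$ and is the identity on the orthogonal complement of these probes. It commutes with $P$, and it fixes $f_l$, every remaining link and every probe of a lower level. Paired probes occur equally often and have response zero. So $Q$ preserves both $\|v\|$ and the objective in (2.1) for the remaining rows.

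By uniqueness $Qv^\circ=v^\circ$, and thus $Qw^\circ=w^\circ$. Writing $w^\circ=(w^\circ+Qw^\circ)/2$, we see that its part in level $l$ is a combination of $f_l$ and the sums $h_{ls}+h_{ls'}$ over pairs. By (A.3), $\tilde f_l^\top w^\circ=0$.

It follows that $w^\circ$ is orthogonal to every deleted row, and all those rows have response zero. Restoring them adds to the objective a nonnegative function that vanishes at $v^\circ$. The new set of minimizers is therefore a subset of the old one and contains $v^\circ$. Hence $w=w^\circ$. $\square$

PROOF OF THEOREM 3. Let $n$ be the largest power of two with $k(n+1)\le d$. Then $n\ge8$ and $n>(d/k-1)/2\ge4d/(9k)$. Take $m=n$ and $\theta_j=1/k$, so that $\kappa=2/n$ and $u$ is a $k$-average.

First present $\pm c_1,\ldots,\pm c_k$. Then proceed in cycles of at most four rounds. We maintain the property that, at the start of each cycle, all levels are balanced and the past inputs can be grouped into pairs $x,-x$. At such a time $y\neq0$, the entries of $y$ and of each column sum to zero, and $X^\top y$ is a multiple of $c_1$. In particular, $X^\top y$ is supported on level $1$.

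We claim that, at the start of a cycle, $w^{(j)}$ vanishes above level $j+1$ and satisfies $\tilde f_{j+1}^\top w^{(j)}=0$. If this holds for all earlier stages, then every nonzero column in level $j+1$ is dormant at stage $j$. Condition 1 and Lemma A.1 give the claim for stage $j$, so it follows by induction. As $k=J+1$, all $J$ fits are orthogonal to $\tilde f_k$, and so is their combination $w_t$.

The coefficients on the right-hand side of (A.4) sum to

$$2k^2\bigl(1+\tfrac2n\cdot\tfrac{5n}8\bigr)=\tfrac92k^2 .$$

Hence some link or negative probe $x$ has $|x^\top(w_t-u)|\ge2/(9k^2)$. Present $x$ and then $-x$. The response to $x$ is at most $1/4$ in absolute value, so by (A.1) the first of these rounds causes a loss of at least $4/(81k^4)$.

If $x$ is a negative probe, also present $\pm x'$, where $x'$ is its partner. The partner is an unused positive probe of the same level, assigned when $x$ first appears. This restores balance.

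There are enough positive probes for $3n/8\ge d/(6k)$ cycles. There are enough rounds for $\lfloor(T-2k)/4\rfloor\ge\lfloor T/8\rfloor\ge T/16$ cycles. Therefore

$$L_T\ge\frac4{81k^4}\cdot\frac{\min\{T,d/k\}}{16}.$$

Since the rule is deterministic, the whole sequence can be fixed in advance. $\square$

The upper bounds rest on the next lemma. Let $u$ be $k$-sparse with $\|u\|_1\le1$, choose a set $S$ of size $k$ containing its support, and put

$$\Psi(D)=\sum_{i\in S}\bigl(|u_i|+1/k\bigr)\log(dD_i).$$

LEMMA A.2. *Initially $\Psi=0$, and always $\Psi\le2\ell$. A revision at scale $A$ changes $\Psi$ by*

$$\Delta\Psi\ge(\log2)\min\Bigl\{\frac{(u^\top g)^2}{A},\frac1k\Bigr\}-\frac{2N}A .$$

PROOF. The coefficients in $\Psi$ sum to at most $2$, so $\Psi\le2\log d$. For a $k$-average they all equal $2/k$, and concavity of the logarithm gives $\Psi\le2\log(d/k)$.

The denominator in (4.1) lies between $1$ and $1+N/A$, so it lowers $\Psi$ by at most $2N/A$. Since $\log(1+z)\ge z\log2$ on $[0,1]$, the numerators raise $\Psi$ by at least

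$$(\log2)\sum_{i\in S}(|u_i|+1/k)\min\{1,g_i^2/A\}.$$

If $g_i^2\ge A$ for some $i\in S$, the sum is at least $1/k$. Otherwise it is at least $\sum_i|u_i|g_i^2/A\ge(u^\top g)^2/A$, by the Cauchy–Schwarz inequality. $\square$

The same inequality and $\sum_iD_i=1$ give

$$(x^\top z)^2\le\sum_iz_i^2/D_i\qquad\text{for }x\in[-1,1]^d,\ z\in\mathbb R^d. \tag{A.5}$$

PROOF OF THEOREM 4. The fit $w_t$ interpolates the past, and the corresponding vector $g$ lies in the row space of $X$. Since $Xu=Xw_t$, we have $u^\top g=w_t^\top g=N$. By Lemma A.2, a revision with $N\ge6$ and $A=kN^2$ has

$$\Delta\Psi\ge\frac{\log2-2/N}{k}\ge\frac1{3k}.$$

The number $M$ of revisions is thus at most $6k\ell$.

Let $N_t$ be the value of $N$ in round $t$. If $N_t<6$, then $w_t$ and $w_{t+1}$ are computed with the same $D$. The vector $w_{t+1}$ satisfies all constraints defining $w_t$, as well as $x_t^\top w_{t+1}=y_t$. The Pythagorean identity and (A.5) give

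$$N_{t+1}-N_t=\sum_i(w_{t+1,i}-w_{t,i})^2/D_i\ge(y_t-x_t^\top w_t)^2 .$$

The rounds without a revision form at most $M+1$ intervals. In each interval, the losses before its last round sum to at most $6$, by telescoping. Any single round contributes at most $4$. Hence

$$L_T\le10(M+1)+4M\le84k\ell+10.\qquad\square$$

PROOF OF THEOREM 5. In the construction preceding Lemma A.1, take $m=8$ and let $n$ be the power of two with $200k^4\le n<400k^4$. Then $\kappa\le1/(20k^2)$. Let $\theta_1=1/2$ and $\theta_j=1/(2k)$ for $j\ge2$.

Present each of $c_2,\ldots,c_k$ exactly $16k^5$ times, and then present $c_1$. All fits used so far are zero. In each of the next $k-1$ rounds, present an input that maximizes $|x^\top(w-u)|$ among $c_1$ and the negative probes, where $w$ is the current fit.

We show by induction that, in the $r$th of these rounds, the fit and the chosen input vanish above level $r+1$ and the maximum is at least $3/20$. Assume this for the earlier rounds. Then level $r+1$ has had zero weight in all earlier fits, and none of its probes has occurred. Also, $X^\top y$ has always been a multiple of $c_1$. Lemma A.1 therefore applies with $l=r+1\le k$. It shows that $w$ vanishes above level $r+1$ and that $\tilde f_k^\top w=0$.

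Comparison with $v=0$ in (2.1) gives $\|Xw-y\|^2\le\|y\|^2\le k/16$. Because of the repetitions, $|c_j^\top(w-u)|\le1/(16k^2)$ for $j\ge2$, and these terms contribute at most $1/4$ to (A.4). The coefficient of $c_1$ in (A.4) is $4$. The coefficients of the negative probes sum to at most $k\cdot4k\cdot5\kappa\le1$. Hence the maximum is at least $(3/4)/5=3/20$.

A probe above level $r+1$ has zero error and cannot be chosen, which completes the induction. By (A.1), $L_T\ge(k-1)(3/20)^2\ge(k-1)/45$. $\square$

PROOF OF THEOREM 6. Call the rounds belonging to one window an *epoch*. For epoch $e$, let $\Phi_e$ be the final value of $\Phi$ and let $L^e(u)$ be the loss of $u$. An epoch is *complete* if it ends with a revision.

(a) *The loss within an epoch.* Let $F$ be the ridge objective on the current window, written as a function of the weight vector. It has minimizer $w$ and minimum $\Phi$. By (A.5), for the next input $x$ and every $z$,

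$$F(w+z)\ge\Phi+\lambda\sum_iz_i^2/D_i\ge\Phi+\lambda(x^\top z)^2.$$

Let $\eta$ be the unclipped error of $w$ on the next example, and let $\Phi^+$ be the minimum after adding that example. Since $\min_\zeta\{\lambda\zeta^2+(\eta+\zeta)^2\}=\lambda\eta^2/(1+\lambda)$,

$$\frac{\lambda\eta^2}{1+\lambda}\le\Phi^+-\Phi\le\eta^2 ,$$

where the upper bound comes from keeping the old weights. Summing the lower bound gives

$$L_T\le(1+1/\lambda)\sum_e\Phi_e. \tag{A.6}$$

Whenever a prediction is made, $\Phi<\lambda^2$ and hence $N<\lambda$. By (A.5), $\eta^2\le(1+\sqrt\lambda)^2\le\lambda^2$. Thus a complete epoch has $\lambda^2\le\Phi_e\le2\lambda^2$, and its final fit has $N\le2\lambda$.

(b) *Comparison with $u$.* Consider the final fit of a complete epoch, and put $r=y-Xw$. The normal equations give $X^\top r=\lambda g$. Hence

$$L^e(u)=\|r+X(w-u)\|^2\ge\|r\|^2+2\lambda(N-u^\top g),$$

that is,

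$$\Phi_e-L^e(u)\le\lambda(2u^\top g-N). \tag{A.7}$$

With $A=12k\lambda$, Lemma A.2 yields

$$6k\lambda\,\Delta\Psi\ge\min\Bigl\{\frac{\log2}2(u^\top g)^2-N,\ 6\lambda\log2-N\Bigr\}.$$

Since $2/\log2<3$, the first term in the minimum is at least $2u^\top g-N-3$. Since $N\le2\lambda$, the second is at least $2\lambda\ge\Phi_e/\lambda$. Using (A.7) for the first term and $L^e(u)\ge0$ for the second, we obtain

$$\Phi_e-L^e(u)\le3\lambda+6k\lambda^2\,\Delta\Psi .$$

As $3\lambda\le3\Phi_e/\lambda$, it follows that

$$(1-3/\lambda)\Phi_e\le L^e(u)+6k\lambda^2\,\Delta\Psi. \tag{A.8}$$

(c) *Summation.* The changes in $\Psi$ sum to at most $2\ell$ by Lemma A.2. There is at most one incomplete epoch, and it has $\Phi_e<\lambda^2$. Combining (A.6) and (A.8) gives

$$L_T\le\frac{\lambda+1}{\lambda-3}\bigl\{L_T(u)+12k\lambda^2\ell\bigr\}+\lambda(\lambda+1).$$

For $\lambda\ge6$ we have $(\lambda+1)/(\lambda-3)\le1+8/\lambda\le7/3$ and $\lambda(\lambda+1)\le2\lambda^2$. The stated bound follows. $\square$
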